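# All integrable cases of the Euler–Poisson equations on $so(n)\times so(n)$, $n\ge 4$

Claude

*Autonomous unpublished manuscript*

*We determine all integrable cases of the Euler–Poisson equations of a heavy rigid body on $so(n)\times so(n)$, for every $n\ge4$. Nothing is assumed about an L-A pair or about the degrees of the integrals. For $n\ge5$, only the Euler, the Lagrange and the completely symmetric tops are integrable. For $n=4$ there are, besides these and the Lagrange bitop, exactly two more cases. Both are of Kovalevskaya type, and their integrals are given explicitly.*

## 1. Introduction

In dimension three the integrable heavy tops are all known. By Ziglin's theorem, a fourth meromorphic integral exists only in the cases of Euler, Lagrange and Kovalevskaya ([**20**], [**21**]; see also [**11**]). Ratiu [**16**] extended the Euler–Poisson equations to $so(n)\times so(n)$. He proved the integrability of the Lagrange top and of the completely symmetric top by means of an L-A pair of the form
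$$L(\lambda)=\lambda^2C+\lambda M+\Gamma,\qquad A(\lambda)=\lambda X+\Omega. \tag{1}$$
Dragović and Gajić [**5**] found a third heavy body with such a pair in dimension four, now called the Lagrange bitop, and proved that there is no fourth ([**5**], Theorem 7). Their theorem says nothing about bodies which, like the Kovalevskaya top, are integrable for another reason. The most recent treatment known to us, [**8**], deals with the same three cases and with the Euler case.

In this paper we drop the assumption on the L-A pair and find all integrable bodies in all dimensions $n\ge4$. Section 2 recalls the known cases. In section 3 we present two new ones in dimension four, which have no pair of the form (1). The classification theorem, stated in section 4, says that the list is now complete.

The proof occupies sections 5 and 6. It rests on the Morales–Ramis theory [**15**], in the form given by Ayoul and Zung [**1**]. The main step is to degenerate the matrices $X$ and $\Gamma$ together to complex nilpotent ones. The limit system has elementary solutions whose variational equations can be analysed by hand.

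## 2. The equations and the known cases

The Euler–Poisson equations of a heavy $n$-dimensional body are (see [**16**])
$$\dot M=[M,\Omega]+[\Gamma,X],\qquad \dot\Gamma=[\Gamma,\Omega],\qquad M=I\Omega+\Omega I. \tag{2}$$
Here $M,\Gamma,\Omega\in so(n)$, the matrix $X\in so(n)$ is real and constant, and $I=\operatorname{diag}(I_1,\dots,I_n)$ in the frame $e_1,\dots,e_n$. We assume only that the kinetic energy is positive definite: $I_i+I_j>0$ for $i\ne j$.

We write $x\wedge y=xy^T-yx^T$. The symbol $\langle\cdot,\cdot\rangle$ denotes the standard bilinear form on vectors and the form $-\frac12\operatorname{Tr}(AB)$ on matrices. Put $N=\dim so(n)$ and $\rho=[n/2]$. The system (2) is Hamiltonian on the semidirect product $so(n)\times so(n)$, with
$$H=\tfrac12\langle M,\Omega\rangle+\langle\Gamma,X\rangle .$$
The Poisson structure has corank $2\rho$. Thus Liouville integrability means the existence of $N+\rho$ independent integrals in involution, the Casimir functions included.

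The known integrable cases are:

- **(E)** the Euler top: $X=0$;
- **(S)** the completely symmetric top: $I_1=\dots=I_n$;
- **(L)** the Lagrange top: $I=\operatorname{diag}(a,a,b,\dots,b)$, $X=X_{12}\,e_1\wedge e_2$;
- **(B)** the Lagrange bitop: $n=4$, $I=\operatorname{diag}(a,a,b,b)$, $X=X_{12}\,e_1\wedge e_2+X_{34}\,e_3\wedge e_4$.

We recall why they are integrable for all values of the parameters.

**Proposition.** *In the cases* (E), (S), (L), (B) *the system* (2) *is Liouville integrable with polynomial integrals.*

*Proof.* In the cases (S) and (L) with $X\neq0$, put $c=I_1+I_n$. Then $H$ differs from $\frac1{2c}\langle M,M\rangle+\langle\Gamma,X\rangle$ by an invariant quadratic form on the centralizer $\mathfrak h$ of $X$. The coefficients of the polynomials $\operatorname{Tr}(\Gamma+\lambda M+\lambda^2cX)^{2j}$ commute with each other and with the $\mathfrak h$-components of $M$. Together with these components they form a complete set in the noncommutative sense ([**4**], Theorem 1.5; see [**8**], Theorem 4.3). It remains to add a complete commutative set of polynomials on $\mathfrak h$ [**13**].

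In the case (B) take the integrals of [**5**], with the two linear ones replaced by $M_{12}$ and $M_{34}$.

In the case (E) there are $(N+\rho)/2$ independent commuting polynomial integrals which depend only on $M$ ([**12**], [**13**]; for multiple $I_j$, see [**7**], Theorem 1 and Corollary 1). Add the coefficients of $\lambda^j$, $j<\deg\Phi$, in $\Phi(\Gamma+\lambda M)$, where $\Phi$ runs over the basic invariants of $so(n)$. These $(N+\rho)/2$ functions commute with each other [**16**]. Being invariant under conjugation, they commute with all functions of $M$. For regular $M$ they are independent as functions of $\Gamma$ [**13**]. ∎

## 3. Two new integrable cases on $so(4)\times so(4)$

We use the splitting $so(4)=so(3)\oplus so(3)$, as was done for the bitop in [**6**]. For $M\in so(4)$ put
$$M^\pm=(M_{32},M_{13},M_{21})\pm(M_{14},M_{24},M_{34}).$$
The reflection $e_4\mapsto-e_4$ interchanges $M^+$ and $M^-$. Up to a constant factor, the Poisson bracket becomes the sum of two $e(3)$ brackets, with the Casimir functions $|\Gamma^\pm|^2$ and $\langle M^\pm,\Gamma^\pm\rangle$. The equations (2) become
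$$\dot M^\pm=M^\pm\times\Omega^\pm+\Gamma^\pm\times X^\pm,\qquad \dot\Gamma^\pm=\Gamma^\pm\times\Omega^\pm. \tag{3}$$

Let $a\ne b$. We say that $\operatorname{diag}(a,a,b,b)$ is of type $(2,2)$ and $\operatorname{diag}(a,a,a,b)$ is of type $(3,1)$. Multiplying $I$, $M$ and $X$ by one positive constant does not change (2). For both types this constant can be chosen so that
$$\Omega^\pm_j=M^\pm_j+\sigma M^\mp_j\quad(j=1,2),\qquad \Omega^\pm_3=rM^\pm_3+sM^\mp_3, \tag{4}$$
where
$$\begin{aligned}
&\text{type }(2,2):&&\sigma=0,\quad r=\frac{(a+b)^2}{4ab}>1,\quad s=\frac{b^2-a^2}{4ab},\quad s^2=r(r-1);\\
&\text{type }(3,1):&&r=1,\quad s=\sigma=\frac{b-a}{b+3a}.
\end{aligned}$$
In both cases $0<|s|<r$.

Consider the following two bodies:

- **(K)** $I=\operatorname{diag}(a,a,b,b)$ with $b=(3\pm2\sqrt2)a$, and $X_{14}=X_{32}$, $X_{12}=X_{34}$, $X_{13}=X_{24}=0$;
- **(D)** $I=\operatorname{diag}(a,a,a,5a)$, and $X_{14}=X_{32}$, $X_{24}=X_{13}$, $X_{34}=X_{21}$.

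In the case (K) we have $r=2$, $X^+=(x,0,0)$ and $X^-=(0,0,y)$. In the case (D) we have $\sigma=\frac12$ and $X^-=0$. We may assume $X^+\ne0$, since otherwise we are in the case (B) or (E). In this section we write $p=M^+$, $q=M^-$, $\gamma=\Gamma^+$.

**Theorem 1.** *The body* (K) *is Liouville integrable. Put $\zeta=p_1+ip_2$, $\chi=\gamma_1+i\gamma_2$, $\kappa=sq_3$. Four integrals in involution are $H$ and*
$$F_1=q_3,\qquad F_2=\tfrac12|q|^2+y\Gamma^-_3,\qquad F_3=|\zeta^2-2x\chi|^2+4\kappa\big(2xp_1\gamma_3-(p_3+\kappa)|\zeta|^2\big).$$

*Proof.* The vectors $X^-$ and $\Omega^--q$ are parallel to the third axis, so $F_1$ and $F_2$ are conserved. Since $\Omega^+=(p_1,p_2,2p_3+\kappa)$, we have
$$\dot\zeta=-i(p_3+\kappa)\zeta+ix\gamma_3,\qquad \dot p_3=-x\gamma_2,$$
$$\dot\chi=-i(2p_3+\kappa)\chi+i\gamma_3\zeta,\qquad \dot\gamma_3=\gamma_1p_2-\gamma_2p_1.$$
Hence $Y=\zeta^2-2x\chi$ satisfies $\dot Y=-i(2p_3+\kappa)Y-i\kappa\zeta^2$, and
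$$\frac d{dt}|Y|^2=-4\kappa x\operatorname{Im}(\zeta^2\bar\chi),\qquad \frac d{dt}\big(2xp_1\gamma_3-(p_3+\kappa)|\zeta|^2\big)=x\operatorname{Im}(\zeta^2\bar\chi).$$
So $F_3$ is conserved. The functions $F_1,F_2$ commute and depend only on $(q,\Gamma^-)$, while $F_3$ depends only on $p,\gamma,F_1$. This gives the involutivity.

The functions $F_1$, $F_2$, $|\Gamma^-|^2$, $\langle q,\Gamma^-\rangle$ are the four independent integrals of a Lagrange top. At $q_3=0$ the functions $H$, $F_3$, $|\gamma|^2$, $\langle p,\gamma\rangle$, regarded as functions of $(p,\gamma)$, give the four independent integrals of the Kovalevskaya top. Thus all eight functions are independent. ∎

**Theorem 2.** *The body* (D) *is Liouville integrable. Four integrals in involution are $H$ and*
$$F_1=|q|^2,\qquad F_2=\langle p+q,X^+\rangle,\qquad F_3=|p\times q|^2+4\langle q,X^+\rangle\langle q,\gamma\rangle .$$

*Proof.* Put $w=p\times q$. The equations for $p,q,\gamma$ are
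$$\dot p=\tfrac12w+\gamma\times X^+,\qquad \dot q=-\tfrac12w,\qquad\dot\gamma=\gamma\times(p+\tfrac12q).$$
So $F_1$ and $F_2$ are conserved, and
$$\frac d{dt}|w|^2=2\langle w,X^+\rangle\langle q,\gamma\rangle-2\langle w,\gamma\rangle\langle q,X^+\rangle,$$
$$\frac d{dt}\langle q,X^+\rangle=-\tfrac12\langle w,X^+\rangle,\qquad \frac d{dt}\langle q,\gamma\rangle=\tfrac12\langle w,\gamma\rangle .$$
Hence $F_3$ is conserved. The function $F_1$ commutes with all functions of $p,q,\gamma$. The function $F_2$ generates the simultaneous rotation about $X^+$, which preserves $F_3$. This gives the involutivity.

The two Casimir functions containing $\Gamma^-$ are independent as functions of $\Gamma^-$, and the other six functions do not contain $\Gamma^-$. The terms of lowest degree in $q$ of these six are the four integrals of a heavy spherical top in the variables $(p,\gamma)$ and two non-proportional quadratic forms in $q$. They are independent. ∎

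**Note.** The subsystems which occur here come from known families. In the case (K), the pair $(p,\gamma)$ moves as the Kovalevskaya gyrostat, and $F_3$ is the integral of Yehia [**18**] and Komarov [**10**]; see also [**2**]. In the case (D), $2H$ equals $\frac14(|p|^2+|p+q|^2)+\langle\gamma,X^+\rangle$ up to a multiple of $|q|^2$. This Hamiltonian belongs to the generalized Kovalevskaya tops which the construction of [**2**] attaches to $so(3,3)$. What appears to be new is that they occur as heavy rigid bodies (2).

## 4. The classification theorem

Put $\mathfrak g=so(n,\mathbb C)$ and $G=SO(n,\mathbb C)$. Following Bogoyavlenskij [**3**], we call a vector field $\mathcal V$ on an $m$-dimensional algebraic variety *integrable in the broad sense* if, for some $j$, there are:

- $j$ generically independent rational vector fields which commute with each other and with $\mathcal V$;
- $m-j$ independent rational functions which are integrals of these fields and of $\mathcal V$.

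This notion includes Liouville and noncommutative integrability by rational functions.

During the motion $\Gamma$ stays on one adjoint orbit. Choosing this orbit amounts to choosing the force field.

**Theorem 3.** *Let $n\ge4$. The following conditions are equivalent.*

a) *In a suitable orthonormal frame the body is one of* (E), (S), (L), *or $n=4$ and it is one of* (B), (K), (D).

b) *The system* (2) *is Liouville integrable with polynomial integrals.*

c) *The system* (2) *is Liouville integrable with integrals meromorphic (for example, real analytic) in a neighbourhood of the point $M=\Gamma=0$.*

d) *For at least one $\Gamma_0\in so(n)$ whose square is not a scalar matrix, the restriction of* (2) *to $\mathfrak g\times\mathcal O$, where $\mathcal O=\operatorname{Ad}_G\Gamma_0$, is integrable in the broad sense.*

So a body outside the list is non-integrable in each single field with $\Gamma_0^2$ non-scalar. For odd $n$, this means in every non-zero field. Comparing with Theorem 7 of [**5**], we see that for $n\ge5$ and $X\neq0$ integrability is equivalent to the existence of an L-A pair (1). For $n=4$ the only exceptions are (K) and (D).

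**Note.** The hypothesis on $\Gamma_0$ in d) cannot be dropped. If $n=4$ and $\Gamma_0^-=0$, then $X^-$ disappears from (3), and Theorem 2 applies to $I=\operatorname{diag}(a,a,a,5a)$ with any $X$.

Nor can $\mathfrak g\times\mathcal O$ be replaced by one symplectic leaf. For type $(2,2)$ with $r=4$ and $X$ as in (K), the function $(p_3+\kappa/2)|\zeta|^2-xp_1\gamma_3$ is an integral on the leaves with $\langle p,\gamma\rangle=0$. This is the Goryachev–Chaplygin gyrostat of Sretenskiy [**17**]. We do not classify such conditional cases.

The proof of Theorem 3 is given at the end of section 6.

## 5. Variational equations

We use two published results.

*Ziglin's lemma* [**21**]. Given $m$ independent germs of meromorphic functions at a point, there are $m$ polynomials in them whose lowest homogeneous terms at that point are algebraically independent.

*The Morales–Ramis theorem* [**15**]. Let a Hamiltonian system on a smooth complex algebraic symplectic variety of dimension $2m$ have $m$ independent rational integrals in involution. Let the coordinates of a non-constant solution lie in a differential field $k\supset\mathbb C$ of meromorphic functions of $t$ on a disc. Then the Galois group over $k$ of the variational equation is *virtually abelian*, that is, its identity component is abelian.

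This theorem is usually stated with $k$ the function field of the phase curve, but the proof is the same for our $k$. The lowest terms of the expansions of the integrals along the solution have coefficients in $k$, and by Ziglin's lemma they may be taken independent. They give $m$ independent rational invariants in involution of the Galois group. An algebraic subgroup of $Sp(2m,\mathbb C)$ with such invariants has an abelian Lie algebra [**15**].

The same conclusion holds for a vector field on a smooth variety which is integrable in the broad sense, because its cotangent lift is Liouville integrable [**1**].

We now describe the degenerations of $X$. If $I_1=I_2$, put
$$u=(e_1+ie_2)/\sqrt2,\qquad h_1=u\wedge\bar u .$$
If also $I_3=I_4$, put
$$v=(e_3+ie_4)/\sqrt2,\qquad h_2=v\wedge\bar v .$$
Let $h$ be one of $0$, $h_1$, $h_1+h_2$; it commutes with $I$. For $X\neq0$ write $X=\sum_{j\le d}X_{(j)}$, where $[h,X_{(j)}]=jX_{(j)}$ and $X_{(d)}\ne0$. Since $X$ is real, $d\ge0$. For any constant $c_0\ne0$ put
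$$X(\epsilon)=c_0\big(X_{(d)}+\epsilon X_{(d-1)}+\epsilon^2X_{(d-2)}+\cdots\big).$$
Consider (2) with $X(\epsilon)$ in place of $X$, together with $\dot\epsilon=0$. Its variational equation along a solution with $\epsilon=0$ is
$$\begin{aligned}
\delta\dot M&=[\delta M,\Omega]+[M,\delta\Omega]+[\delta\Gamma,X(0)]+\delta\epsilon\,[\Gamma,X'(0)],\\
\delta\dot\Gamma&=[\delta\Gamma,\Omega]+[\Gamma,\delta\Omega],\qquad \delta\epsilon=\text{const}.
\end{aligned}\tag{5}$$

We call a non-constant solution with $\epsilon=0$ and with entries in $k$ *admissible* if the following two conditions hold.

(i) The equation $\dot z=-\Omega z$, $z\in\mathbb C^n$, is solvable by quadratures over $k$.

(ii) There is a solution $Z\ne0$ of $\dot Z=[Z,\Omega]$ such that $\Gamma=Z$ or $\Gamma=0$. It is proportional to a matrix over $k$, and has the form $u'\wedge z'$ with $\langle u',u'\rangle=\langle u',z'\rangle=0$.

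**Lemma 1.** *Assume* d). *Along an admissible solution, the entries of the solutions of* (5) *with $\delta\Gamma\in[\mathfrak g,\Gamma]+\mathbb CZ$ generate a Picard–Vessiot extension $\mathcal L$ of $k$ with virtually abelian Galois group.*

*Proof.* The condition on $\delta\Gamma$ is defined over $k$, so $\mathcal L$ is a Picard–Vessiot extension. We shall include $\mathcal O$ in a smooth family of Grothendieck–Springer type and apply the Morales–Ramis theorem there.

Let $\mathfrak n$ and $\mathfrak p$ be the sums of the eigenspaces of $\operatorname{ad}(-i\Gamma_0)$ with positive and with non-negative eigenvalues. Let $P\subset G$ be the parabolic subgroup with Lie algebra $\mathfrak p$. It contains the centralizer of $\Gamma_0$, and $\operatorname{Ad}_P\Gamma_0=\Gamma_0+\mathfrak n$.

Let $\lambda_0$ be the largest eigenvalue of $-i\Gamma_0$, with an eigenvector $u_0$, which is isotropic. Since $\Gamma_0^2$ is not scalar, the eigenspaces with eigenvalues in $(-\lambda_0,\lambda_0)$ span a non-zero non-degenerate subspace orthogonal to $u_0$. For a non-isotropic $z_0$ in it we have $u_0\wedge z_0\in\mathfrak n$. By Witt's theorem and $n\ge4$, every matrix $u'\wedge z'$ as in (ii) with non-isotropic $z'$ is $G$-conjugate to $u_0\wedge z_0$. The others are limits of such matrices. As $\operatorname{Ad}_G\mathfrak n$ is closed, it contains all values of $Z$.

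Consider the smooth variety
$$\mathcal Y=\mathfrak g\times\Big(G\times_P\{(\Gamma,\epsilon):\ \Gamma\in\epsilon^{d+2}\Gamma_0+\mathfrak n\}\Big)$$
and its natural map $\pi$ to the space of triples $(M,\Gamma,\epsilon)$. Define a vector field $\widetilde{\mathcal V}$ on $\mathcal Y$ as follows: $M$ obeys the first equation of (2) with $X(\epsilon)$, and $-\Omega$ acts infinitesimally on the second factor. Then $\pi$ maps $\widetilde{\mathcal V}$ to the system (2) with $X(\epsilon)$.

Over $\epsilon\neq0$, the map $\pi$ identifies $\mathcal Y$ with the set $\{\Gamma\in\epsilon^{d+2}\mathcal O\}$. Put $g=\epsilon^{-h}$ and $\theta=\sqrt{c_0}\,\epsilon^{d+1}$. Then $g$ commutes with $I$, and $X(\epsilon)=c_0\epsilon^d\operatorname{Ad}_gX$. Therefore the isomorphism
$$(M,\Gamma,\epsilon)\mapsto(\theta\operatorname{Ad}_gM,\ \epsilon^{d+2}\operatorname{Ad}_g\Gamma,\ \epsilon)$$
of $\mathfrak g\times\mathcal O\times\mathbb C^*$ onto this set takes $\theta\mathcal V$ to $\widetilde{\mathcal V}$, where $\mathcal V$ is the vector field (2). Hence $\widetilde{\mathcal V}$ is integrable in the broad sense, with $\epsilon$ as an additional integral.

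A point of $\mathcal Y$ with $\epsilon=0$ is a triple $(M,\mathfrak p',\Gamma)$, where $\mathfrak p'$ is conjugate to $\mathfrak p$ and $\Gamma$ lies in its nilradical $\mathfrak n'$. Since $d+2\ge2$, the image of $d\pi$ at this point is $\mathfrak g\times([\mathfrak g,\Gamma]+\mathfrak n')\times\mathbb C$.

It remains to lift the given solution to $\mathcal Y$. Let $S(t)\in G$ satisfy $\dot S=-\Omega S$, $S(t_0)=1$, and let $\mathcal G\subset G$ be the Galois group of this equation over $k$. By (i) its identity component $\mathcal G^0$ is solvable. By (ii) it preserves the line $\mathbb CZ(t_0)$. So it acts on the non-empty projective variety of those $\mathfrak p'$ for which $Z(t_0)\in\mathfrak n'$. By Borel's theorem it has a fixed point $\mathfrak p_0$ there. Then $(M,\operatorname{Ad}_{S}\mathfrak p_0,\Gamma)$ is a solution of $\widetilde{\mathcal V}$ defined over a finite extension $k'$ of $k$.

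The variational equation along this solution has virtually abelian Galois group over $k'$. Every solution of (5) with $\delta\Gamma\in[\mathfrak g,\Gamma]+\mathbb CZ$ is the image under $d\pi$ of one of its solutions. Thus $\mathcal Lk'/k'$ has virtually abelian Galois group, and this group has finite index in that of $\mathcal L/k$. ∎

From now on $\tau=-\tanh t$, so that $\dot\tau=\tau^2-1$. The next lemma collects three standard tests.

**Lemma 2.** *Let $\mathcal L$ be a Picard–Vessiot extension of $k$ with virtually abelian Galois group.*

1) *Let $E,W\in\mathcal L$, with $E$ transcendental over $k$ and $\dot E/E,\ \dot W/E\in k$. Then $W=RE+\mathrm{const}$ with $R\in k$.*

2) *Let $k=\mathbb C(\tau)$, $\ell\in\mathbb R$, $\nu\notin\mathbb R$. If $E,W\in\mathcal L$ and $E\ne0$ satisfy*
$$\dot W=E,\qquad \dot E=-(\ell\tau+\nu)E,$$
*then $\ell$ is a non-negative integer.*

3) *Let $k$ consist of Liouvillian functions of $t$. Then $\mathcal L$ contains no non-zero solution of $\ddot z+3e^tz=0$. It contains no non-zero solution of $\ddot z+\beta(1-\tau^2)z=0$ unless $\beta=l(l+1)$ with $l\in\mathbb Z$.*

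*Proof.* 1) The Galois group acts by $E\mapsto\alpha E$, $W\mapsto\alpha W+\alpha'$, and $\alpha$ takes infinitely many values. If its image in the affine group of the line contained a non-trivial translation, it would be the whole affine group, which is connected and non-abelian. So the image is abelian and has a fixed point $w_0$. Then $(W-w_0)/E$ is invariant, so it lies in $k$.

2) The function $E=\text{const}\cdot(\tau-1)^{-(\ell+\nu)/2}(\tau+1)^{-(\ell-\nu)/2}$ is transcendental over $k$. By 1), some rational function $R(\tau)$ satisfies
$$(\tau^2-1)R'-(\ell\tau+\nu)R=1 .$$
It has no finite poles; at $\tau=\pm1$ this is because $\nu\notin\mathbb R$. So $R$ is a non-zero polynomial, and the leading coefficient of the left side gives $\ell=\deg R$.

3) All elements of $\mathcal L$ are Liouvillian. In the variable $2\sqrt3\,e^{t/2}$ the first equation is Bessel's equation of order $0$. In the variable $\tau$ the second is Legendre's equation $((1-\tau^2)z')'+\beta z=0$. The Galois group of the first is $SL(2,\mathbb C)$, and so is that of the second when $l\notin\mathbb Z$ ([**9**]; [**14**], Chapter 2). Hence they have no non-zero Liouvillian solutions. ∎

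## 6. Non-integrability of the remaining cases

In Lemmas 3, 4 and 5 we assume d) and $X\ne0$. The first lemma uses the separatrices of the Euler top, as Ziglin did in dimension three [**20**].

**Lemma 3.** *The matrix $I$ has at most two distinct eigenvalues.*

*Proof.* Otherwise every index belongs to a triple of indices with distinct $I_j$. It is therefore enough to show that, if $I_1<I_2<I_3$, the first three rows of $X$ vanish. Take $h=0$ and $X(\epsilon)=X$.

Put $a_1=1/(I_2+I_3)$, $a_2=1/(I_1+I_3)$, $a_3=1/(I_1+I_2)$, so that $a_1<a_2<a_3$. Choose a real unit vector $\mathbf c=(c_1,0,c_3)$ with
$$c_1^2=\frac{a_3-a_2}{a_3-a_1},\qquad c_3^2=\frac{a_2-a_1}{a_3-a_1},$$
and put $\kappa=(a_3-a_1)c_1c_3$. The vectors
$$m=\mathbf c\operatorname{sech}\kappa t-e_2\tanh\kappa t,\qquad m'=\mathbf c\tanh\kappa t+e_2\operatorname{sech}\kappa t,\qquad m''=\mathbf c\times e_2$$
form a positively oriented orthonormal frame of $\mathbb R^3$. We have
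$$\omega:=(a_1m_1,a_2m_2,a_3m_3)=a_2m+\kappa\operatorname{sech}(\kappa t)\,m'',\qquad \dot m=m\times\omega .$$
So the matrix $M\in so(3)\subset so(n)$ of the map $m\times\cdot$, together with $\Gamma=0$, is a solution over $k=\mathbb C(e^{\kappa t})$.

Put $E=e^{ia_2t}$ and $\psi=E(m'+im'')$. Then $E$ is transcendental over $k$, the vector $\psi$ is isotropic, $\dot\psi=\psi\times\omega$, and $m\times\psi=-i\psi$. The vectors $\psi,\bar\psi,m,e_4,\dots,e_n$ solve $\dot z=-\Omega z$. So the solution is admissible with $Z=\psi\wedge m$, and also with $Z=\psi\wedge e_j$, $j\ge4$. In each case $[M,Z]=-iZ$.

Take a solution of (5) with $\delta\Gamma=Z$, and put $W=\langle M,\delta M\rangle$. Linearizing the identity $\frac d{dt}\frac12\langle M,M\rangle=\langle[M,\Gamma],X\rangle$, we get
$$\dot W=-i\langle Z,X\rangle=\text{const}\cdot E\,\langle m'+im'',\mathbf x\rangle .$$
The constant is non-zero. Here $\mathbf x=(X_{32},X_{13},X_{21})$ for $Z=\psi\wedge m$, and $\mathbf x=(X_{1j},X_{2j},X_{3j})$ for $Z=\psi\wedge e_j$.

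By Lemma 1 and Lemma 2.1), the function $W$ is meromorphic in the whole $t$-plane, so $\dot W$ has no residues. The residue of $m'$ at $t=i\pi/(2\kappa)$ is $(\mathbf c-ie_2)/\kappa$. Since $\mathbf x$ is real, it is orthogonal to $e_2$ and to $\mathbf c$. Both signs of $c_3$ are allowed, so $\mathbf x=0$. ∎

In the next two lemmas the limit system contains a generalized Toda lattice. Such lattices were tested for integrability through their variational equations in [**19**].

In $\mathbb C^3$ put $\mathbf h=(0,0,2i)$, $\mathbf e=(1,i,0)$, $\mathbf f=(-1,i,0)$. Then
$$\mathbf h\times\mathbf e=2\mathbf e,\qquad \mathbf h\times\mathbf f=-2\mathbf f,\qquad \mathbf e\times\mathbf f=\mathbf h,\qquad h_1^\pm=\tfrac12\mathbf h .$$

**Lemma 4.** *Let $n\ge4$, and let $\operatorname{diag}(I_1,\dots,I_4)$ be of type $(2,2)$ or $(3,1)$. Suppose that for $h=h_1$ the matrix $X(0)$ lies in $so(4,\mathbb C)$, with $X(0)^+=\mathbf e$ and $X(0)^-=c\,\mathbf e$. Then:*

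1) *$r=2$ for type $(2,2)$, and $\sigma=\frac12$ for type $(3,1)$;*

2) *$c=0$;*

3) *if $n=4$ and the type is $(2,2)$, then $X_3^+=0$.*

*Proof.* The subspace $so(4)\times so(4)$ is invariant for $\epsilon=0$, so we may use (3) and (4). The substitution $M^\pm=\mu_\pm\mathbf h$, $\Gamma^\pm=\gamma_\pm\mathbf f$ gives
$$\dot\mu_+=-\gamma_+,\qquad\dot\mu_-=-c\gamma_-,\qquad\dot\gamma_\pm=2(r\mu_\pm+s\mu_\mp)\gamma_\pm. \tag{6}$$
Here $\Omega$ stays in a fixed Cartan subalgebra, and $\Gamma=\bar u\wedge z'$ with $z'\in\operatorname{span}(e_3,e_4)$. So the solutions used below are admissible, with $k=\mathbb C(\tau)$ and $Z=\Gamma$. All the variations $\delta\Gamma$ used below lie in $[\mathfrak g,\Gamma]$.

For 1) and 3) take the solution
$$\gamma_-=0,\qquad\mu_-=i,\qquad\mu_+=(\tau-si)/r,\qquad\gamma_+=(1-\tau^2)/r .$$

1) For $\delta M^\pm=y_\pm\mathbf e$, $\delta\Gamma^+=\xi\mathbf h$, $\delta\Gamma^-=0$, $\delta\epsilon=0$, the system (5) reads
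$$\begin{aligned}
\dot y_+&=2\mu_+(y_++\sigma y_-)-2\tau y_++2\xi,\\
\dot y_-&=2\mu_-(y_-+\sigma y_+)-2(r\mu_-+s\mu_+)y_-,\\
\dot\xi&=-\gamma_+(y_++\sigma y_-).
\end{aligned}\tag{7}$$

For type $(2,2)$ take $y_-=0$. Then $J=\gamma_+y_++2\mu_+\xi$ is constant, and $\dot\xi=2\mu_+\xi-J$. Let $\xi_0\ne0$ and $\xi_1$ be solutions with $J=0$ and $J=-1$. The functions $E=1/\xi_0$ and $W=\xi_1/\xi_0$ satisfy $\dot W=E$, $\dot E=-2\mu_+E$. By Lemma 2.2), the number $2/r$ is an integer. Since $r>1$, we get $r=2$.

For type $(3,1)$ we have $\tau=\mu_++\sigma\mu_-$, and (7) has the solutions
$$y_+=2\mu_+W,\qquad y_-=2\mu_-W+E/\sigma,\qquad \xi=-\gamma_+W,$$
where
$$\dot W=E,\qquad \dot E=-2\sigma(\mu_++\mu_-)E=-2\sigma\big(\tau+(1-\sigma)i\big)E .$$
By Lemma 2.2), the number $2\sigma$ is a non-negative integer. Since $0<|\sigma|<1$, we get $\sigma=\frac12$.

3) We have $X'(0)^+=c'\mathbf h$, where $c'$ is a non-zero multiple of $X_3^+$. For $\delta M^+=y\mathbf f$, $\delta M^-=0$, $\delta\Gamma=0$, the system (5) reads
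$$\dot y=2(\tau-\mu_+)y+2c'\gamma_+\,\delta\epsilon .$$
Let $y_0\neq0$ and $y_1$ be solutions with $\delta\epsilon=0$ and $\delta\epsilon=1$. If $c'\ne0$, then $E=\gamma_+/y_0$ and $W=y_1/(2c'y_0)$ satisfy $\dot W=E$, $\dot E=2\mu_+E$. Here $\ell=-2/r<0$, which contradicts Lemma 2.2).

2) Suppose $c\ne0$. Then (6) has the solution
$$\mu_\pm=\frac{\tau}{r+s},\qquad \gamma_+=c\gamma_-=\frac{1-\tau^2}{r+s}.$$
By (6), $\frac{d^2}{dt^2}\ln(\gamma_+/\gamma_-)=-2(r-s)(\gamma_+-c\gamma_-)$. So for variations within (6), the function $z=\delta\gamma_+/\gamma_+-\delta\gamma_-/\gamma_-$ satisfies
$$\ddot z+\beta(1-\tau^2)z=0,\qquad\beta=2\,\frac{r-s}{r+s}.$$
By 1), $\beta=6\pm4\sqrt2$ for type $(2,2)$, and $\beta=\frac23$ for type $(3,1)$. This contradicts Lemma 2.3). ∎

**Lemma 5.** *Let $n\ge5$, and let $I$ have exactly two distinct eigenvalues. If $I_1=I_2$ and $I_3=I_4$, then $X_{13}=0$.*

*Proof.* Suppose $X_{13}\ne0$. The sum of $\bar u^TX\bar v$ over the four choices of signs of $e_2$ and $e_4$ is $2X_{13}$. So we may assume $\bar u^TX\bar v\neq0$. With $h=h_1+h_2$ we can then take $X(0)=u\wedge v$.

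We may also assume $I_5\ne I_3$, by renumbering $e_5,\dots,e_n$ or by interchanging the pairs $(e_1,e_2)$ and $(e_3,e_4)$. Normalize $I_3+I_5=1$, and put $\alpha_1=1/(2I_1)$, $\alpha_2=1/(2I_3)$. The subspace
$$M=\mu_1h_1+\mu_2h_2+(yv+x\bar v)\wedge e_5,\qquad\Gamma=\bar u\wedge w,\qquad w=-\gamma\bar v+\xi e_5+\eta v$$
is invariant, and on it
$$\begin{aligned}
\dot\mu_1&=\dot\mu_2=-\gamma, &\dot\gamma&=(\alpha_1\mu_1+\alpha_2\mu_2)\gamma+x\xi,\\
\dot y&=(1-\alpha_2)\mu_2y+\xi, &\dot\xi&=\alpha_1\mu_1\xi-\gamma y+x\eta,\\
\dot x&=(\alpha_2-1)\mu_2x, &\dot\eta&=(\alpha_1\mu_1-\alpha_2\mu_2)\eta-\xi y .
\end{aligned}\tag{8}$$
The functions $J=\gamma y+\mu_2\xi+x\eta$ and $Q=\langle w,w\rangle=\xi^2-2\gamma\eta$ satisfy
$$\dot J=\alpha_1\mu_1J,\qquad\dot Q=2\alpha_1\mu_1Q .$$

*First solution.* Put $\ell=2/(\alpha_1+\alpha_2)$, and take
$$x=y=\xi=\eta=0,\qquad\mu_1=\ell\tau-i\alpha_2/\alpha_1,\qquad\mu_2=\ell\tau+i,\qquad\gamma=\ell(1-\tau^2).$$
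This solution is admissible, since $\Omega\in\operatorname{span}(h_1,h_2)$. The variations of $y$ and $\xi$ alone form a closed system, with $\delta\Gamma=\delta\xi\,\bar u\wedge e_5\in[\mathfrak g,\Gamma]$. In terms of $\delta J=\gamma\,\delta y+\mu_2\,\delta\xi$ it reads
$$\delta\dot J=\alpha_1\mu_1\,\delta J,\qquad\delta\dot\xi=(\alpha_1\mu_1+\mu_2)\,\delta\xi-\delta J .$$
Take solutions $(\delta J,\delta\xi)=(0,\xi_0)$ and $(J_1,\xi_1)$ with $\xi_0,J_1\ne0$. Then $E=J_1/\xi_0$ and $W=-\xi_1/\xi_0$ satisfy $\dot W=E$, $\dot E=-\mu_2E$. By Lemma 2.2), $\ell$ is an integer.

If $I_1\ne I_3$, then $I_5=I_1$, and $\ell=4I_1I_3/(I_1+I_3)^2$ lies strictly between $0$ and $1$. So $I_1=I_3$, and $\ell=2I_3/(I_3+I_5)\ne1$. Hence $\ell\ge2$, and
$$\alpha:=\alpha_1=\alpha_2=1/\ell\le\tfrac12 .$$

*Second solution.* On the invariant set $J=0$, $x\gamma Q\ne0$, put $V=x\xi/\gamma$ and $U=x^2Q/\gamma^2$. The functions $\mu_1,\mu_2,x,\gamma,U,V$ are coordinates on this set, and $\xi,\eta,y$ are rational in them. The system (8) becomes
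$$\dot\mu_1=\dot\mu_2=-\gamma,\qquad\dot V=-U,\qquad\dot x=(\alpha-1)\mu_2x,$$
$$\dot\gamma=\big(\alpha(\mu_1+\mu_2)+V\big)\gamma,\qquad\dot U=-2(\mu_2+V)U .$$
Therefore
$$\frac{d^2}{dt^2}\ln\gamma=-2\alpha\gamma-U,\qquad\frac{d^2}{dt^2}\ln U=2\gamma+2U. \tag{9}$$
Conversely, every solution of (9) lifts to a solution of (8) by quadratures.

The system (9) has the solution $U=-\frac23(1+\alpha)\gamma$, where
$$\gamma=e^t\quad\text{if }\alpha=\tfrac12,\qquad\qquad \gamma=-\frac{3(1-\tau^2)}{1-2\alpha}\quad\text{if }\alpha<\tfrac12 .$$
Let $k$ be the field generated by the entries of a lift. It consists of Liouvillian functions.

The lift is admissible. Indeed, $\dot w=\alpha\mu_1w-\Omega w$. So the flow of $\dot z=-\Omega z$ carries along the line $\mathbb Cw$, and with it the two isotropic lines orthogonal to $w$ in $\operatorname{span}(v,\bar v,e_5)$. It also preserves the lines spanned by $u,\bar u,e_6,\dots,e_n$. These $n$ lines are independent and algebraic over $k$, which gives (i).

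Since $Q\neq0$, the group generated by $h_1$ and by the rotations of $\operatorname{span}(v,\bar v,e_5)$ moves $w$ over an open set. So every variation within (8) has $\delta\Gamma\in[\mathfrak g,\Gamma]$.

By (9), the function $z=\delta U/U-\delta\gamma/\gamma$, whose initial value is arbitrary, satisfies
$$\ddot z+2(1+\alpha)\gamma z=0 .$$
For $\alpha=\frac12$ this is $\ddot z+3e^tz=0$. For $\alpha<\frac12$ it is the second equation of Lemma 2.3), with $\beta=-6(1+\alpha)/(1-2\alpha)<0$. In both cases we have a contradiction. ∎

*Proof of Theorem 3.* The implication a) ⇒ b) follows from the Proposition and Theorems 1 and 2. The implication b) ⇒ c) is trivial.

c) ⇒ d). Give $M$ weight $1$ and $\Gamma$ weight $2$. Then $H$ and the Poisson bracket are homogeneous. Apply Ziglin's lemma at the origin, after the substitution $\Gamma_{ij}=y_{ij}^2$, $i<j$. The resulting lowest terms are $N+\rho$ independent rational integrals in involution.

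At a generic point their differentials span a maximal isotropic subspace, which therefore contains the differentials of the Casimir functions. Choose such a point $(M_0,\Gamma_0)$, real and with $\Gamma_0$ regular and $\Gamma_0^2$ non-scalar. On the variety $\mathfrak g\times\mathcal O$, of dimension $2N-\rho$, the integrals give $N$ independent functions and $N-\rho$ independent Hamiltonian vector fields. This is d).

d) ⇒ a). Suppose that the body is neither (E) nor (S). By Lemma 3, $I$ has exactly two distinct eigenvalues.

*Let $n=4$ and $I$ be of type $(2,2)$.* If both $X^+$ and $X^-$ are parallel to the third axis, we have (B). Otherwise, after a reflection, $X^+$ is not parallel to it, and Lemma 4 applies. It gives $r=2$, $X_3^+=0$ and $c=0$. As $X^-$ is real, $c=0$ means that $X^-$ is parallel to the third axis. After a rotation in the plane $(e_1,e_2)$ we have (K).

*Let $n=4$ and $I$ be of type $(3,1)$.* We may assume $X^+\neq0$. Rotate $e_1,e_2,e_3$ so that the third axis is parallel neither to $X^+$ nor, if $X^-\neq0$, to $X^-$. Lemma 4 gives $\sigma=\frac12$ and $X^-=0$. This is (D).

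*Let $n\ge5$.* Lemma 5 holds for every numbering of the axes. So $X_{ij}=0$ whenever $e_i,e_j$ lie in one eigenspace of $I$ of dimension at least $4$, or in two different eigenspaces which both have dimension at least $2$. Three possibilities remain.

1. The eigenspaces have dimensions $n-1$ and $1$. In a suitable frame with $I_1=I_2=I_3\ne I_4$, the matrix $X$ is a multiple of $e_1\wedge e_4$.
2. The matrix $X$ is block diagonal and has a non-zero block of size $3$. In a suitable frame with $I_1=I_2=I_3\ne I_4$, this block is a multiple of $e_1\wedge e_3$.
3. The matrix $X$ is supported on a two-dimensional eigenspace.

In the first two cases take $h=h_1$. Then $X(0)$ is proportional to $u\wedge e_4$ or to $u\wedge e_3$. It can be normalized so that $X(0)^+=\mathbf e$ and $X(0)^-=\mp\mathbf e$, which contradicts Lemma 4.2). The third case is (L). ∎

## References

1. Ayoul M., Zung N. T.: Galoisian obstructions to non-Hamiltonian integrability. *C. R. Math. Acad. Sci. Paris* **348** (2010), 1323–1326.
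2. Bobenko A. I., Reyman A. G., Semenov-Tian-Shansky M. A.: The Kowalewski top 99 years later: a Lax pair, generalizations and explicit solutions. *Comm. Math. Phys.* **122** (1989), 321–354.
3. Bogoyavlenskij O. I.: Extended integrability and bi-Hamiltonian systems. *Comm. Math. Phys.* **196** (1998), 19–51.
4. Bolsinov A. V.: Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution. *Izv. Akad. Nauk SSSR Ser. Mat.* **55** (1991), 68–92.
5. Dragović V., Gajić B.: An L-A pair for the Apel'rot system and a new integrable case for the Euler–Poisson equations on $so(4)\times so(4)$. arXiv:math-ph/9911047; journal version in *Proc. Roy. Soc. Edinburgh A* **131** (2001), 845–855.
6. Dragović V., Gajić B.: The Lagrange bitop on $so(4)\times so(4)$ and geometry of the Prym varieties. *Amer. J. Math.* **126** (2004), 981–1004.
7. Dragović V., Gajić B., Jovanović B.: Singular Manakov flows and geodesic flows on homogeneous spaces of $SO(n)$. *Transform. Groups* **14** (2009), 513–530; arXiv:0901.2444.
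8. Dragović V., Gajić B., Jovanović B.: Heavy rigid body with a gyroscope in $\mathbb R^n$. arXiv:2601.03965 (2026).
9. Kimura T.: On Riemann's equations which are solvable by quadratures. *Funkcial. Ekvac.* **12** (1969), 269–281.
10. Komarov I. V.: A generalization of the Kovalevskaya top. *Phys. Lett. A* **123** (1987), 14–15.
11. Maciejewski A. J., Przybylska M.: Differential Galois approach to the non-integrability of the heavy top problem. *Ann. Fac. Sci. Toulouse Math.* **14** (2005), 123–160.
12. Manakov S. V.: Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body. *Funct. Anal. Appl.* **10** (1976), 328–329.
13. Mishchenko A. S., Fomenko A. T.: Euler equations on finite-dimensional Lie groups. *Izv. Akad. Nauk SSSR Ser. Mat.* **42** (1978), 396–415.
14. Morales-Ruiz J. J.: *Differential Galois theory and non-integrability of Hamiltonian systems* (Basel: Birkhäuser, 1999).
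15. Morales-Ruiz J. J., Ramis J.-P.: Galoisian obstructions to integrability of Hamiltonian systems. *Methods Appl. Anal.* **8** (2001), 33–95.
16. Ratiu T.: Euler–Poisson equations on Lie algebras and the $N$-dimensional heavy rigid body. *Amer. J. Math.* **104** (1982), 409–448.
17. Sretenskiy L. N.: On certain cases of motion of a heavy rigid body with gyroscope. *Vestn. Mosk. Univ.* No. 3 (1963), 60–71.
18. Yehia H. M.: New integrable cases in the dynamics of rigid bodies. *Mech. Res. Comm.* **13** (1986), 169–172.
19. Yoshida H., Ramani A., Grammaticos B., Hietarinta J.: On the non-integrability of some generalized Toda lattices. *Physica A* **144** (1987), 310–321.
20. Ziglin S. L.: Splitting of separatrices, branching of solutions and nonexistence of an integral in the dynamics of a solid body. *Trudy Moskov. Mat. Obshch.* **41** (1980), 287–303.
21. Ziglin S. L.: Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics, I, II. *Funct. Anal. Appl.* **16** (1982), 181–189; **17** (1983), 6–17.
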